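\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Tt}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp scaling laws for autoencoder discovery of dimensional reductions in coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elbow in the reconstruction error of an autoencoder is widely read as the dimension of the underlying dynamics, and in phase oscillator ensembles it has been seen to match Watanabe--Strogatz theory. Here we derive the whole error curve. For data on a $k$-dimensional manifold and $d<k$ latent variables, we prove that the least mean squared error of an autoencoder with input--output Lipschitz constant $L$ is $L^{-\alpha+o(1)}$, where $\alpha=d/2$ for even $d$ and $\alpha=(d-1)/2+(d+3)/(2k-d+3)$ for odd $d$. On a torus the law extends to $d=k$. The error therefore first vanishes at exactly $d=3M$ when $M$ populations explore a region of their Watanabe--Strogatz manifold, but only at $d=k+1$ for motion with $k$ independent frequencies. We also show that the error of an autoencoder with a single latent variable determines $k$, which gives a consistent dimension estimate for finite and noisy trajectories.
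\end{abstract}
\maketitle

\section{Introduction}
Autoencoders \cite{Hinton} have become a common instrument for counting the degrees of freedom of a dynamical system. A network learns to reproduce snapshots through a bottleneck of $d$ variables, and the value of $d$ at which the error collapses, the elbow, is reported as the dimension (see, e.g., Ref.~\cite{Marchetti}). Coupled phase oscillators allow this procedure to be compared with an exact answer, since Watanabe--Strogatz (WS) theory reduces each population of identical, sinusoidally driven units to three variables \cite{WS,MMS,PR}. Sisodia and Jalan \cite{SJ} found numerically that the elbow matches the number of active WS variables in five settings, at values between one and four, and that it disappears for heterogeneous frequencies. A revised version with Lai \cite{SLJ} adds robustness tests and numerical evidence of M\"obius structure in the decoder.

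These observations leave open what a sweep over $d$ measures in general. Exact reconstruction requires the data manifold to embed in the latent space, so its topology can raise the elbow above its dimension $k$ \cite{Batson,Floryan}. Kvalheim and Sontag proved that the maximal error stays away from zero when $d<k$, or when $d=k$ and the manifold is closed, whereas the mean squared error (MSE) at $d=k$ can be made arbitrarily small \cite{KS1,KS2}. They remarked that a Lipschitz bound $L$ on the network forces the badly reconstructed set to have a minimal size. That remark gives an MSE of at least order $L^{-k}$. Other quantitative results concern worst-case errors \cite{Cohen} or the retrieval of neighbors \cite{Lui}. To our knowledge, the rate of the optimal MSE, which is the quantity a sweep tries to measure, has not been determined.

In this work, we determine this rate for every $d<k$ on every compact manifold, and for every $d$ on tori. The result proves the agreement between the elbow and WS theory for any number of populations when all WS variables are sampled. It also shows when the elbow overestimates the dimension, and it provides an estimate that does not. Our lower bounds use the van Kampen--Flores obstruction, which Matou\v{s}ek applied to the worst-case distortion of finite metric spaces \cite{Mat90}. Our upper bounds build on randomly shifted dyadic trees, a standard tool in geometric algorithms \cite{Arora}. All results are analytical.

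\section{Autoencoders of bounded gain}
As in Ref.~\cite{SJ}, a snapshot of $N$ phases is the vector $x=[\cos\theta_j,\sin\theta_j]_{j=1}^N\in\R^{2N}$. An autoencoder is a pair of continuous maps $E:\R^{2N}\to\R^d$ and $D:\R^d\to\R^{2N}$. We say that its \emph{gain} is at most $L$ if the round trip $F=D\circ E$ satisfies
\begin{equation}
\|F(x)-F(y)\|\le L\|x-y\| \quad\text{for all } x,y\in\R^{2N}. \nonumber
\end{equation}
The gain measures the amplification of input noise, and is the first of the two stability properties discussed in Ref.~\cite{Cohen}. It does not depend on the choice of latent coordinates. For a feedforward network it is at most the product of the weight norms and activation slopes.

For snapshots with distribution $\mu$, the best attainable MSE is
\begin{equation}\label{loss}
\Ls_d(L;\mu)=\inf_{\text{gain}\,\le L}\int\|x-F(x)\|^2\,d\mu(x).
\end{equation}
We omit $\mu$ when it is clear. Some restriction of this kind is necessary: Theorem~1 shows that without it the infimum is zero for every $d\ge1$. We define the \emph{elbow} $d_*$ as the least $d$ for which $\Ls_d(L)=0$ at some finite $L$.

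Throughout, $\mu$ has a positive continuous density on a compact smooth $k$-dimensional submanifold $X\subset\R^{2N}$, possibly with boundary. The letters $c$ and $C$ denote positive constants that may depend on $X$, $\mu$ and $d$, but not on $L$.

If $X$ embeds smoothly in $\R^d$, then $d_*\le d$. Indeed, the embedding and its inverse are Lipschitz by compactness. Both extend to the whole space, coordinate by coordinate, by McShane's theorem: a real Lipschitz function on a subset of a metric space extends with the same constant \cite{McShane}.

\section{Oscillator populations and Watanabe--Strogatz theory}
Consider $M$ populations, labeled by $\sigma$, whose members obey
\begin{equation}\label{model}
\dot\theta_j=f_\sigma+g_\sigma\cos\theta_j+h_\sigma\sin\theta_j .
\end{equation}
The coefficients may depend on time and on the state of the whole system. This class contains identical Kuramoto oscillators, resistively loaded Josephson arrays, and the two-population models of Refs.~\cite{Abrams,Hong}. Each population moves by a M\"obius map \cite{WS,MMS,PR},
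\begin{equation}\label{mobius}
e^{i\theta_j(t)}=\frac{\beta_\sigma+e^{i\Phi_\sigma}\zeta_j}{1+\bar\beta_\sigma e^{i\Phi_\sigma}\zeta_j},
\qquad \zeta_j=e^{i\theta_j(0)},
\end{equation}
where $|\beta_\sigma(t)|<1$ and $\Phi_\sigma(t)$ is an angle.

We assume that each population has at least three distinct $\zeta_j$. The images of three distinct points determine a M\"obius map smoothly. Hence Eq.~\eqref{mobius} embeds a product of $M$ open solid tori in $\R^{2N}$. We call its image $\mathcal W$ the WS manifold. The coordinates
\begin{equation}\label{latent}
\bigl((2+\mathrm{Re}\,\beta_\sigma)\,e^{i\Phi_\sigma},\ \mathrm{Im}\,\beta_\sigma\bigr)\in\mathbb C\times\R
\end{equation}
embed $\mathcal W$ in $\R^{3M}$.

\section{Results}
Define
\begin{equation}\label{alpha}
\alpha(d,k)=
\begin{cases}
\dfrac d2, & d\text{ even},\\[2mm]
\dfrac{d-1}{2}+\dfrac{d+3}{2k-d+3}, & d\text{ odd}.
\end{cases}
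\end{equation}

\noindent\textbf{Theorem 1.} \emph{Let $1\le d<k$, or let $d=k$ and $X$ be diffeomorphic to a $k$-torus. For every $\varepsilon>0$ and all large $L$,}
\begin{equation}\label{law}
c\,L^{-\alpha(d,k)}\le\Ls_d(L)\le C_\varepsilon L^{-\alpha(d,k)+\varepsilon}.
\end{equation}
\emph{One may take $\varepsilon=0$ if $d$ is even or $d=1$. The upper bound holds at $d=k$ for every $X$.}
\smallskip

Appendix~\ref{appA} proves the lower bound, and Appendices~\ref{appB} and \ref{appC} prove the upper bound. Table~\ref{tab} lists the first exponents.

The mechanism is as follows. An encoder must confuse two distant points on certain sets of dimension only $\lceil d/2\rceil$. The resulting error persists over a distance $1/L$, which accounts for the even exponents. For $d=2m+1$, an $(m+1)$-dimensional sheet has to cross a whole bundle of $m$-dimensional sheets in the latent space. Resolving the bundle to accuracy $\delta$ at the crossing costs
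\begin{equation}\label{balance}
\delta^{m+2}L^{-m}+\delta^{-(k-d)}L^{-m-1}.
\end{equation}
The first term comes from the bundle and the second from the crossing sheet. They balance at $\delta=L^{-1/(k-m+1)}$, giving $\alpha=m+(m+2)/(k-m+1)$, which is Eq.~\eqref{alpha}.

\begin{table}[t]
\caption{The exponent $\alpha(d,k)$ for a $k$-torus. The entry ``exact'' means zero error at finite gain.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$k$ & $d=1$ & $d=2$ & $d=3$ & $d=4$ & $d=5$\\ \hline
1 & 1 & exact & exact & exact & exact\\
2 & 2/3 & 1 & exact & exact & exact\\
3 & 1/2 & 1 & 2 & exact & exact\\
4 & 2/5 & 1 & 7/4 & 2 & exact\\
5 & 1/3 & 1 & 8/5 & 2 & 3
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Data filling the Watanabe--Strogatz manifold}
Suppose that $X$ is a compact smooth domain in $\mathcal W$, as for an ensemble of trajectories that share their constants of motion and sample all WS variables. Then $k=3M$. Theorem~1 gives a positive error for every $d<3M$, and Eq.~\eqref{latent} gives zero error at $d=3M$. Thus
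\begin{equation}
d_*=3M
\end{equation}
for any number of populations and any couplings of the form of Eq.~\eqref{model}. More generally, $k\le d_*\le3M$ for every $X\subset\mathcal W$.

The same argument gives $d_*=1$ for an arc and $d_*=2$ for an annulus. These are the sets swept out, in the large-$N$ description, by trajectories of identical Kuramoto oscillators with uniform constants of motion and zero or nonzero frequency. Both values agree with Ref.~\cite{SJ}.

\subsection{Quasiperiodic states}
Suppose that the motion is smoothly conjugate to a linear flow with $k$ rationally independent frequencies. A long trajectory then samples a smooth positive density on a $k$-torus. This torus embeds in $\R^{k+1}$: start from a point in $\R$, and $k$ times translate the set into the half-space $s>0$ and spin it by $(v,s)\mapsto(v,s\cos\phi,s\sin\phi)$. Together with Theorem~1 this gives
\begin{equation}
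\Ls_k(L)=L^{-\lceil k/2\rceil+o(1)},\qquad d_*=k+1 .
\end{equation}
The value of $d_*$ is the expected topological obstruction \cite{Batson,KS1}, and the first relation gives its size. Since $\Ls_k$ is small, an elbow read by eye at finite gain need not distinguish $k$ from $k+1$.

Consequently, the elbow need not equal the number of active WS variables. Take $M$ Kuramoto populations, coupled through their order parameters, with equally spaced phases and rationally independent frequencies. All order parameters vanish, every $\beta_\sigma$ stays zero, and only the $M$ angles $\Phi_\sigma$ move. Nevertheless $d_*=M+1$.

This also suggests a different reading of the two-population results of Ref.~\cite{SJ}. In the large-$N$ description, the conformist--contrarian traveling wave has two independent angles \cite{Hong}, and a breathing chimera has a periodic modulation in addition \cite{Abrams}. If the frequencies are independent, these states fill a 2-torus and a 3-torus, and the observed elbows 3 and 4 are the values $k+1$. We have not proved that the simulated finite-$N$ trajectories have this form.

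\subsection{Irreducible dynamics}
Suppose that the phases have a positive continuous density on the whole $N$-torus, as for uncoupled oscillators with rationally independent frequencies. Then Eq.~\eqref{law} holds for all $d\le N$, so the error declines without an elbow up to $d=N$. This is the kind of behavior found in the heterogeneous control of Ref.~\cite{SJ}.

The theorem also predicts that the decline is uneven. Going from $d=2m$ to $2m+1$ raises the exponent by $(m+2)/(N-m+1)$, while going from $2m$ to $2m+2$ raises it by one. For $d\ll N$, latent variables therefore pay off almost only in pairs.

\subsection{The dimension from a single latent variable}
The even exponents do not depend on $k$, but $\alpha(1,k)=2/(k+1)$ does. One can thus sweep the gain at $d=1$. Let $\nu$ be the empirical distribution of the recorded snapshots, and let $W_2(\nu,\mu)$ be the least root mean square distance between two random vectors with laws $\nu$ and $\mu$.

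\smallskip
\noindent\textbf{Corollary 2.} \emph{Let $k\ge2$, or let $X$ be a circle. If $L\to\infty$ and $L^{3/2}W_2(\nu,\mu)\to0$, then}
\begin{equation}\label{estimator}
\frac{2\ln L}{-\ln\Ls_1(L;\nu)}-1=k+O\!\left(\frac1{\ln L}\right).
\end{equation}

To prove this, note that $\|x-F(x)\|$ is $(L+1)$-Lipschitz. Minkowski's inequality therefore gives, for every $d$,
\begin{equation}
\bigl|\Ls_d(L;\nu)^{1/2}-\Ls_d(L;\mu)^{1/2}\bigr|\le(L+1)W_2(\nu,\mu). \nonumber
\end{equation}
The right side is $o(L^{-1/2})$. By Theorem~1, $\Ls_1(L;\nu)$ is then within constant factors of $L^{-2/(k+1)}$, and taking logarithms gives Eq.~\eqref{estimator}.

The snapshots need not be independent. The distance $W_2$ tends to zero along any trajectory that equidistributes on $X$ with respect to $\mu$, and observation noise adds at most its root mean square size. For vanishing noise and slowly growing $L$, rounding Eq.~\eqref{estimator} eventually returns $k$. In particular it separates a 2-torus from a three-dimensional WS domain, although both have $d_*=3$.

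\section{Conclusion}
We have determined how the optimal error of an autoencoder scales with its gain for every latent dimension below the dimension of the data, and for every latent dimension on invariant tori. For oscillator populations, the law places the elbow at the WS value $3M$ when all WS variables are sampled, and one above the dimension for quasiperiodic motion. For dynamics filling the whole phase space it gives a gradual, uneven decline. The exponent at $d=1$ yields the dimension itself, whatever the topology of a data manifold with $k\ge2$.

The results are asymptotic in the gain, with constants that depend on the data manifold. The lower bounds hold for every architecture and training method. The upper bounds are constructions of continuous maps, and we make no claim that gradient descent on a given network reaches them. Whether it does, and whether the factor $L^\varepsilon$ can be removed for odd $d\ge3$, are natural next questions.

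\appendix

\section{Lower bounds}\label{appA}
Fix an autoencoder of gain at most $L$, with $L\ge1$. Its error $e(x)=\|x-F(x)\|$ is $2L$-Lipschitz. Write $\Ls=\int e^2d\mu$.

\subsection{The obstruction}
We use a known form of the van Kampen--Flores theorem, derived by the constraint method of Ref.~\cite{BFZ}. Consider the $(d+1)$-sphere
\begin{equation}
S=\Bigl\{t\in\R^{d+3}:\ \sum_i t_i=0,\ \sum_i|t_i|=2\Bigr\}. \nonumber
\end{equation}
Let $b$ be the odd number among $d+2$ and $d+3$, and let $\Sigma\subset S$ be the set where the median of $t_1,\dots,t_b$ is zero.

\emph{Every continuous odd map $\Sigma\to\R^d$ has a zero.} To see this, extend the map to $S$ by Tietze's theorem, take the odd part, and append the median as a further coordinate. By the Borsuk--Ulam theorem, a continuous odd map $S\to\R^{d+1}$ vanishes somewhere \cite{MatBook}.

Given points $v_1,\dots,v_{d+3}\in\R^k$, put $x(t)=\sum_i\max(t_i,0)v_i$ and $y(t)=x(-t)$. For $t\in\Sigma$, at most $(b-1)/2$ of the first $b$ coordinates have either sign. Hence $x(t)$ and $y(t)$ lie, in some order, in simplices of dimensions $\lceil d/2\rceil$ and $\lfloor d/2\rfloor$ spanned by disjoint sets of the $v_i$. We call two such simplices a \emph{pair}. The odd map
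\begin{equation}
Z(t)=E(x(t))-E(y(t)) \nonumber
\end{equation}
has a zero, so $E$ identifies two points in the two simplices of some pair.

\subsection{The case $d<k$}
Identify a cube in $\R^k$ with a piece of $X$ by a bi-Lipschitz chart. Since $k\ge d+1$, we can choose $d+3$ interior points of which any $d+2$ are affinely independent. Draw the $v_i$ independently and uniformly from small balls around these points. The two simplices of any pair are then at distance at least $4c_0$ in $\R^{2N}$, for a fixed $c_0>0$.

A point with fixed barycentric coordinates in one of these simplices has a bounded density, because one coordinate is at least $1/(d+3)$. It therefore falls in a set $A$ with probability at most $C\mu(A)$. An $i$-simplex has an $\eta$-net consisting of $C\eta^{-i}$ such points.

Let $d=2m$. One of the two identified points has $e\ge2c_0$, so a point of a $c_0/(2L)$-net has $e\ge c_0$. This holds for every draw. A union bound and Markov's inequality give
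\begin{equation}
1\le CL^m\mu(e\ge c_0)\le CL^m\Ls . \nonumber
\end{equation}

Let $d=2m+1$ and $0<\delta\le c_0$, and use $\delta/(4L)$-nets. For every draw there is a pair $\Delta,\Delta'$, of dimensions $m+1$ and $m$, with $x\in\Delta$, $y\in\Delta'$ and $F(x)=F(y)$. There are two possibilities.

If $e(y)>\delta$, then a net point of an $m$-simplex has $e>\delta/2$. This has probability at most $C(L/\delta)^m\delta^{-2}\Ls$.

If $e(y)\le\delta$, then $e(x)\ge3c_0$. The net point $x'\in\Delta$ nearest to $x$ satisfies
\begin{equation}
e(x')\ge2c_0,\qquad \dist(F(x'),\Delta')\le2\delta. \nonumber
\end{equation}
For a fixed pair and a fixed net point, the first event has probability at most $C\Ls$. It depends only on the vertices of $\Delta$, which are independent of those of $\Delta'$. Given $\Delta$, the second event has probability at most $C\delta^{k-m}$, since one of the $C\delta^{-m}$ points of a $\delta$-net of $\Delta'$ must fall in a given ball of radius $3\delta$. There are $C(L/\delta)^{m+1}$ choices of pair and net point.

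Adding the two possibilities, we obtain
\begin{equation}
1\le C\Ls\bigl(L^m\delta^{-m-2}+L^{m+1}\delta^{k-d}\bigr). \nonumber
\end{equation}
The choice $\delta=L^{-1/(k-m+1)}$ gives $\Ls\ge cL^{-\alpha}$.

\subsection{The case $d=k$ on a torus}
Identify $X$ with $(\R/\mathbb Z)^k$, and fix $v_1,\dots,v_{k+3}$ in general position in a small cube. A point $t\in\Sigma$ with $x(t)=y(t)$ is an affine dependence in which one of the first $b$ coefficients vanishes. The other $k+2$ points have a unique dependence up to scale, and none of its coefficients is zero. So there are finitely many such $t$. At each of them the simplices $\Delta,\Delta'$ of a pair cross transversally at an interior point $o$. Nearby, $t\mapsto(x(t),y(t))$ identifies $\Sigma$ with a neighborhood of $(o,o)$ in $\Delta\times\Delta'$.

For each crossing choose smooth tori $A,B\subset X$ that agree with $\Delta,\Delta'$ near $o$ and meet only at $o$. They are the images of two complementary coordinate tori under a diffeomorphism of $X$ with a suitable affine germ. Such a diffeomorphism exists because the matrices of positive determinant form a connected group. Let $P$ be the product of two small closed disks around $o$ in $\Delta$ and $\Delta'$. It is a $k$-ball both in $\Sigma$ and in $A\times B$. We take these balls and their antipodes disjoint.

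Let $Y$ be the union of all simplices of all pairs and of all these tori. Its dimension is $\lceil k/2\rceil$. By compactness, $\|x-y\|\ge4c_0>0$ on $\Sigma$ outside the interiors of the balls $\pm P$, and on each set $(A\times B)\setminus\operatorname{int}P$.

We claim that every continuous $E$ identifies two points of $Y$ at distance at least $4c_0$. Otherwise $E(x)-E(y)$ has no zero on the sets just listed. The set $(A\times B)\setminus\operatorname{int}P$ is a compact oriented manifold with boundary $\partial P$, so $Z/\|Z\|$ has degree zero on $\partial P$. By Hopf's theorem, a map of degree zero between spheres of equal dimension extends over the ball \cite{Hirsch}. (For $k=1$ this says that the two boundary values have the same sign.) We can thus redefine $Z$ without zeros in each $P$, and by oddness in $-P$. This contradicts the obstruction above.

Apply the claim to a uniformly random translate of $Y$. A $c_0/(2L)$-net of the translate has $CL^{\lceil k/2\rceil}$ points, each uniformly distributed, and always contains a point with $e\ge c_0$. Hence $1\le CL^{\lceil k/2\rceil}\Ls$. Since $\alpha(k,k)=\lceil k/2\rceil$, the lower bound is proved.

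\section{Tree encoders, even $d$, and $d=1$}\label{appB}
It suffices to construct autoencoders of gain $CL$. Besides McShane's theorem we use two standard facts. A compact smooth manifold is bi-Lipschitz equivalent to a finite simplicial complex \cite{Whitehead}. A Lipschitz map from a subset of a metric space into a finite metric tree extends to the whole space with the same constant \cite{AP}.

By the first fact we identify $X$ with a finite union of $k$-simplices in $[0,1/2]^n$. After a generic rotation, any $k$ of the $n$ coordinates are affine coordinates on each simplex. Let $\chi:\R^n\to\R^{2N}$ be a Lipschitz extension of the identification. From now on we use maximum norms, and the maximum metric on products.

\subsection{Tree encoders}
Draw a shift $s$ uniformly from $[0,1/2]^n$. Halve the cube $[0,1]^n-s$ repeatedly, cycling through the coordinates, for $J=\lceil nd\log_2L\rceil$ levels. The closed boxes of level $\ell$ have sides comparable to $r_\ell=2^{-\ell/n}$, and $r_J\le L^{-d}$. Let $S_\ell$ be the union of their boundaries.

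The boxes are the nodes of a binary tree $\Tt$. Nodes other than leaves are called branch nodes. Give each edge between levels $\ell-1$ and $\ell$ the length $r_{\ell-1}-r_\ell$. At a node of level $\ell$, define the \emph{size} $r=r_\ell$ and the \emph{position} $p=\chi(\text{center of the box})$. Extend both linearly along edges. Both are $C$-Lipschitz.

For a slope $L_0\ge1$ put
\begin{equation}\label{rho}
\varrho(x)=\max\Bigl\{r_J,\ \max_{1\le i\le J}\bigl[r_{i-1}-L_0\dist(x,S_i)\bigr]\Bigr\}.
\end{equation}
Let $\tau(x)$ be the point of size $\varrho(x)$ on the path from the root to a leaf containing $x$. This does not depend on the leaf: if two such paths first differ at level $i$, then $x\in S_i$ and $\varrho(x)\ge r_{i-1}$. The map $\tau$ has three properties.

(T1) \emph{It is $L_0$-Lipschitz, and $\|p(\tau(x))-\chi(x)\|\le C_0r(\tau(x))$.} The first statement holds on each leaf box, hence on the cube by convexity. The second holds because $x$ lies in every box of its path. By the extension fact, $\tau|_X$ extends to a $CL_0$-Lipschitz map $\R^{2N}\to\Tt$.

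(T2) \emph{For fixed $x\in X$, the probability that $r(\tau(x))>r_\ell$ is at most $C\ell/L_0$.} Indeed, this requires $\dist(x,S_i)<r_{i-1}/L_0$ for some $i\le\ell$.

(T3) \emph{Each branch node $v$ has a family $H(v)$ of at most $4n$ axis-perpendicular hyperplanes such that, if $\dist(\tau(x),v)\le\eta\,r(v)$ with $\eta\le c$, then $x$ lies in the box $v$ and within $\eta\,r(v)/L_0$ of a member of $H(v)$.} To see this, let $v$ have level $\ell$. For small $c$, the point $\tau(x)$ is $v$ or is interior to an adjacent edge. So $x$ lies in $v$, and the maximum in Eq.~\eqref{rho} is attained at some $i\le\ell+1$. On either child box of $v$, the maximum of these terms is a maximum of $2n$ functions of the form $\mathrm{const}\pm L_0x_j$. Let $H(v)$ consist of the sets where one of these functions equals $r_\ell$.

Each member of $H(v)$ is thus a face of a box of level $i\le\ell+1$, displaced by $\pm(r_{i-1}-r_\ell)/L_0$. Summing volumes over boxes and levels in (T3), we also find, for fixed $x$,
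\begin{equation}\label{near}
\Pr\bigl[\dist(\tau(x),v)\le\eta\,r(v)\text{ for some }v\bigr]\le CJ\eta/L_0,
\end{equation}
where $v$ ranges over the branch nodes.

\subsection{Even $d$}
Let $d=2m$. Take $m$ trees $\Tt_a$ with independent shifts and encoders $\bm\tau=(\tau_1,\dots,\tau_m)$. For $q\in\R^{2N}$ and $\bm t=(t_1,\dots,t_m)$, define $\Pi(q,\bm t)$ by projecting $q$ coordinatewise onto the cube with center $p(t_a)$ and half-side $C_0r(t_a)$, successively for $a=1,\dots,m$.

The map $\Pi$ is $C$-Lipschitz. For fixed $\bm t$ its range has diameter at most $2C_0\min_ar(t_a)$. If $\bm t=\bm\tau(x)$, all the cubes contain $\chi(x)$, so
\begin{equation}\label{clamp}
\|\Pi(q,\bm t)-\chi(x)\|\le\min\bigl\{\|q-\chi(x)\|,\,2C_0\min_a r(t_a)\bigr\}.
\end{equation}

Set $L_0=L$ and $F=\Pi(0,\bm\tau)$. Each tree embeds in the plane, so their product embeds in $\R^{2m}$. By Tietze's theorem, $F$ is therefore the round trip of an autoencoder with $d$ latent variables and gain $CL$. By (T2) and independence, its MSE averaged over the shifts is at most
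\begin{equation}
Cr_J^2+C\sum_{\ell=1}^Jr_{\ell-1}^2(\ell/L)^m\le CL^{-m}. \nonumber
\end{equation}
Some choice of shifts does at least as well as the average.

\subsection{One latent variable}
Let $k\ge2$, and let $\delta$ be one of the $r_\ell$. Keep the nodes of size at least $\delta$ whose boxes meet $X$, and traverse this subtree depth first at unit speed. The decoder $D$ sends a time to the position $p$ visited at that time, and is constant before and after the traversal. It is $C$-Lipschitz.

A node of level $\ell$ has at most $C(r_\ell/r_i)^k$ retained descendants of level $i$. Since $k\ge2$, summing over $i$ shows that the time spent below it is at most $A_\ell=Cr_\ell^k\delta^{1-k}$.

Let $\Gamma$ be the set of $x\in X$ with $\dist(x,S_\ell)>A_{\ell-1}/L$ at all retained levels $\ell\ge1$. On $\Gamma$, let $E(x)$ be the time at which the box of size $\delta$ containing $x$ is visited. If the paths of $x,y\in\Gamma$ first differ at level $\ell$, then $|E(x)-E(y)|\le A_{\ell-1}\le L\|x-y\|$. Extend $E$ by McShane's theorem.

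The error is at most $C\delta$ on $\Gamma$ and is bounded on the rest of $X$. The mean of $\mu(X\setminus\Gamma)$ over the shift is at most $C\sum_\ell A_{\ell-1}/(Lr_\ell)\le C\delta^{1-k}/L$. Choosing $\delta$ comparable to $L^{-1/(k+1)}$ gives an MSE of at most $CL^{-2/(k+1)}$.

For $k=1$, remove an arc of length $1/L$ from each circle in $X$, and encode the remaining arcs by arclength in separated intervals. The encoder is $CL$-Lipschitz and its inverse is $C$-Lipschitz. Extending both, with a bounded decoder, gives an MSE of at most $C/L$.

\section{Odd $d\ge3$}\label{appC}
Let $d=2m+1\le k$ with $m\ge1$. Fix a small $\varepsilon>0$ and put
\begin{equation}
\delta=L^{-\frac1{k-m+1}},\quad \gamma=\frac{k-d}{m+1}+\varepsilon,\quad \Lambda=\delta^{-\gamma}, \nonumber
\end{equation}
and $L_0=L/\Lambda$. Both $\Lambda$ and $L_0$ are positive powers of $L$.

Take $m+1$ independently shifted trees $\Tt_0,\dots,\Tt_m$ with slope $L_0$. Write points of their product $T$ as $(t,\bm t)$, with $t\in\Tt_0$. A \emph{cell} of $T$ is a product of $m+1$ edges. A \emph{junction} is a tuple $u=(u_1,\dots,u_m)$ of branch nodes of $\Tt_1,\dots,\Tt_m$, and $r_u=\min_ar(u_a)$.

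We first construct a decoder on $T$ that is simple over the junctions and has small error. We then fold $T$ into $\R^{2m+1}$, and adjust the decoder inside cells so that it respects the self-intersections of the fold.

\subsection{Simplifying the decoder over junctions}
Start from $U_0(t,\bm t)=\Pi(p(t),\bm t)$. The range of $U_0(\cdot,u)$ has diameter at most $C_1r_u$, where $C_1=2C_0$. Define
\begin{equation}
X_u=\{x\in X:\ \dist(\bm\tau(x),u)\le C_1r_u/\Lambda\}. \nonumber
\end{equation}
By (T3), $X_u$ lies in a box of size $r_u$. Each of its points is within $C_1r_u/L$ of one hyperplane from each $H(u_a)$.

Call the shifts \emph{good} if, for branch nodes $v,v'$ of different trees, no parallel members of $H(v)$ and $H(v')$ are within $\rho/L_0$ of each other, where $\rho=\min\{r(v),r(v')\}$. There are $CJ^4$ choices of trees, direction, levels and displacements. For each choice, failure requires a difference of independent shifts to lie within $\rho/L_0$ of a translated lattice of spacing at least $c\rho$. So the shifts are good with probability at least $1-CJ^4/L_0$.

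For good shifts and large $L$, the $m$ hyperplanes near a point of $X_u$ have distinct normals. By the generic position of the simplices, $X_u$ then lies within $Cr_u/L\le\delta r_u$ of at most $C$ affine subspaces of dimension $k-m$.

Let $K_u\subset\Tt_0$ be the subtree spanned by the root and by the nodes of size at least $\delta r_u$ whose boxes meet $X_u$. It has the following property.

(K) \emph{At most $C$ nodes of $K_u$ have size $r_u$. For $b$ a power of two, any node has at most $Cb^{k-m}$ descendants in $K_u$ that are $b$ times smaller, with $C$ independent of $b$.}

Let $\bar t$ be the point of $K_u$ nearest to $t$, let $q_u$ be any value of $U_0(\cdot,u)$, and put
\begin{equation}
\varphi_u(t)=q_u+\Bigl(1-\frac{r(\bar t)}{r_u}\Bigr)_+\bigl[U_0(\bar t,u)-q_u\bigr], \nonumber
\end{equation}
where $y_+=\max(y,0)$. This function is $C$-Lipschitz. The difference $V_u=\varphi_u-U_0(\cdot,u)$ has norm at most $C_1r_u$. Define, coordinatewise,
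\begin{equation}\label{U}
U=U_0+\sum_u\operatorname{sgn}V_u(t)\,\bigl(|V_u(t)|-\Lambda\dist(\bm t,u)\bigr)_+ .
\end{equation}
The term of $u$ vanishes unless $\dist(\bm t,u)<C_1r_u/\Lambda$. Distinct nodes $v,v'$ of a tree are at distance at least $c\max\{r(v),r(v')\}$, so these supports are disjoint. Hence $U$ is bounded and $C\Lambda$-Lipschitz, and $U(t,u)=\varphi_u(t)$.

Finally, precompose each $t_a$, $a\ge1$, with a 2-Lipschitz self-map of $\Tt_a$ that collapses tiny neighborhoods of the branch nodes. If they are small enough, $U$ changes by at most $r_J$. We keep the name $U$, and now $U(t,\bm t)=\varphi_u(t)$ for all $\bm t$ sufficiently near $u$.

\subsection{The error}
Let $U'$ be any function, bounded by $C$, that equals $U$ outside the interiors of the cells. We bound the error of $U'(\tau_0(x),\bm\tau(x))$.

If none of $\tau_0(x),\dots,\tau_m(x)$ is a leaf, we bound the error by $C$. By (T2), this case has probability at most $(CJ/L_0)^{m+1}$.

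Otherwise $U'=U$ at this point, and $U_0$ has error at most $Cr_J$ by Eq.~\eqref{clamp}. Suppose that the term of $u$ in Eq.~\eqref{U} is nonzero. Then $x\in X_u$, and the leaf must be $t=\tau_0(x)$. So $\bar t$ is an ancestor of $t$ of size at most $\max\{2\delta r_u,r_J\}$, and $\|V_u(t)\|\le C\max\{\delta r_u,r_J\}$. Thus either the term is at most $Cr_J$, or it is at most $C\delta$ and $\dist(\tau_a(x),u_a)\le C\delta\,r(u_a)/\Lambda$ for all $a\ge1$. By Eq.~\eqref{near}, the last condition holds for some $u$ with probability at most $(CJ\delta/L)^m$.

The resulting bound on the MSE is defined for all shifts, and its mean is at most
\begin{equation}
C\bigl[r_J^2+(J/L_0)^{m+1}+\delta^2(J\delta/L)^m\bigr]\le CJ^{m+1}L^{-\alpha+\varepsilon}. \nonumber
\end{equation}
By Markov's inequality, some good shifts achieve this up to a constant factor. We fix them. It remains to find a $C_\varepsilon\Lambda$-Lipschitz $U'$ that factors continuously through $\R^{2m+1}$.

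\subsection{Folding the product}
For $a\ge1$, draw $\Tt_a$ in the plane by a map $j_a$ that is linear on edges. From each branch node, a left edge and a right edge descend at $45^\circ$, with lengths shrinking by a factor three per level. Two distinct points at equal height and at sufficiently small distance then lie on the left and right edges of one node.

Draw $\Tt_0$ in a plane with coordinates $(\xi,h)$, with all nodes on the axis $h=0$, by the following recursion. A branch node $w$ is the leftmost point of its subtree. It is followed by a straight edge to its first child, then by the subtree of that child, and then by the subtree of the second child. Let $G_w$ be the union of the first edge and the first subtree. The edge to the second child is a polygonal arch above $G_w$, and is a graph over $\xi$. Scale $h$ to be very small, and define $g:T\to\R^{2m+1}$ by
\begin{equation}
g(t,\bm t)=\Bigl(\xi(t),\ \bigl[j_a(t_a)+(h(t),0)\bigr]_{a=1}^m\Bigr). \nonumber
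\end{equation}

Suppose that distinct points $(t,\bm t)$ and $(t',\bm t')$ have the same image. Then $\xi(t)=\xi(t')$ and $h(t)\ne h(t')$, say $h(t)>h(t')$. So $t$ lies on the arch of some $w$, and $t'\in G_w\setminus\{w\}$. Moreover, there is a junction $u$ such that each $t_a$ lies on the left edge of $u_a$ and each $t'_a$ on its right edge, both at depth $[h(t)-h(t')]/2$.

Let $P_{w,u}$ be the cell formed by the arch of $w$ and the left edges of $u$. As $t'$ varies, the points $(t,\bm t)$, together with the corner $(w,u)$, form a piecewise linear copy of $G_w$ in $P_{w,u}$. This copy meets the boundary only at that corner. The partners $(t',\bm t')$ lie in no cell of this type, and $U=\varphi_u(t')$ there because $h$ is small.

It follows that a function is constant on the fibers of $g$ if it equals $U$ outside the interiors of the cells $P_{w,u}$ and equals $\varphi_u$ on the copy of $G_w$ in each of them.

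\subsection{Packing the crossings}
The copies of $G_w$ are too crowded for such a function to have a small Lipschitz constant, so we redraw them. Fix $w$ and $u$. Call a node \emph{active} if $\varphi_u$ is not constant on the subtree below it. Active nodes belong to $K_u$.

Let $\lambda=b^{-1-\gamma}$. Since $b^{k-m}\lambda^{m+1}=b^{-\varepsilon(m+1)}$, we can fix $b$, depending on $\varepsilon$, so large that $Cb^{k-m}$ disjoint cubes of side $\lambda$ fit inside the unit cube of $\R^{m+1}$, with $C$ as in (K).

Let $v$ be a node of size $\rho\le r_u$. Cut the subtree below $v$ into blocks of $n\log_2b$ levels, the last possibly shorter. Draw a block piecewise linearly in the unit cube, from whose interior one small cube has been removed for each bottom node of the block. The cubes of active nodes have side $\lambda$, which (K) permits. The top node lies at a corner of the unit cube, each bottom node lies at a corner of its own cube, and the drawing meets these boundaries nowhere else. For $m=1$ we may prescribe the cyclic order of the edges at every node.

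Map the perforated cube to the block by inverting the drawing, sending each cube boundary to its node, and extending into the tree. Up to scale there are finitely many patterns, so these maps have a common Lipschitz constant $C_\varepsilon$.

Start with a cube of side $\rho$, and repeat the construction inside the cubes of active nodes. Inside the cube of an inactive node, draw its subtree arbitrarily and map the whole cube to that node. Composing with $\varphi_u$ gives a function that agrees with $\varphi_u$ on the drawing and is constant on the outer boundary. In generation $i$ its Lipschitz constant is at most $C_\varepsilon(b\lambda)^{-i}=C_\varepsilon b^{\gamma i}$. Active nodes have size at least $\delta r_u$, so $b^i\le1/\delta$. The function is therefore $C_\varepsilon\Lambda$-Lipschitz.

If $r(w)\le r_u$, apply this with $v=w$. If $r(w)>r_u$, then by (K) we have $\varphi_u=q_u$ outside the subtrees of at most $C$ active nodes of size $r_u$. Place their cubes inside one cube of side $Cr_u$, draw the rest of $G_w$ in the complement with $w$ at a corner, and use the value $q_u$ there.

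All sides of $P_{w,u}$ are at least $c\min\{r(w),r_u\}$. In both cases we can therefore map the cube into $P_{w,u}$ by a $C$-bi-Lipschitz affine map that sends $w$ to the corner $(w,u)$. We choose the image inside a cone in which the distance to $\partial P_{w,u}$ is comparable to the distance to that corner. The function on the cube and the function $U$ on $\partial P_{w,u}$ agree at the corner, so together they are $C_\varepsilon\Lambda$-Lipschitz. Extend them to the cell by McShane's theorem, truncating to keep the values bounded. Doing this in every $P_{w,u}$ defines $U'$.

There is a homeomorphism of $P_{w,u}$, fixing its boundary, that carries the original copy of $G_w$ pointwise onto the redrawn one. For $m=1$ this requires equal cyclic orders, which we arrange. To construct it, match the edges one at a time, starting from the corner. Each new edge has a free end, so an ambient isotopy retracts it along itself to a short segment, and likewise for its counterpart. One segment can then be swung onto the other while the edges already matched stay fixed. In dimension at least three nothing obstructs this, and in dimension two both segments lie in the same sector. A final adjustment along each edge matches the parametrizations.

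Let $\Psi:T\to T$ combine these homeomorphisms. Then $U'\circ\Psi$ is constant on the fibers of $g$. By compactness and Tietze's theorem, $U'\circ\Psi=D\circ g$ for a continuous $D$ on $\R^{2m+1}$. With $E=g\circ\Psi^{-1}\circ(\tau_0,\bm\tau)$ we obtain
\begin{equation}
D\circ E=U'\circ(\tau_0,\bm\tau). \nonumber
\end{equation}
This autoencoder has gain $C_\varepsilon\Lambda L_0=C_\varepsilon L$ and MSE at most $CJ^{m+1}L^{-\alpha+\varepsilon}$. Since $J=O(\ln L)$ and $\varepsilon$ is arbitrary, Theorem~1 follows.

\end{document}
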